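\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\allowdisplaybreaks

\begin{document}

\title{Hearing the shape of a graph with $p$-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how far a graph is determined by the eigenvalues of its $p$-Laplacians. We construct non-isomorphic connected planar graphs whose $p$-Laplacians, normalized or not and signless or not, have the same eigenvalues and the same variational eigenvalues for all $p\ge1$ simultaneously. For $p>1$ the multiplicities and the strong nodal counts agree as well. In the opposite direction, we prove that for all but countably many $p>1$ a single real number, the largest eigenvalue of the signless $p$-Laplacian, determines every tree among all connected graphs, and almost every graph among the graphs of the same order. The result on trees fails for $p=2$ by the theorems of Schwenk and McKay. The result on almost all graphs is a nonlinear counterpart of Haemers' conjecture.
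\end{abstract}

\section{Introduction}

Much of the interest in graph $p$-Laplacians comes from the fact that their eigenvalues see more of a graph than those of the Laplacian matrix. At $p=1$ the second eigenvalue equals the Cheeger constant \cite{HB,Chang}. The higher eigenvalues control nodal domains and multi-way Cheeger constants \cite{TH,DPT}, and Ge, Liu and Zhang \cite{GLZ} extended this theory to signed graphs. The limit $p\to\infty$ detects packing radii \cite{DTZ} and yields inertia bounds for the independence number \cite{GLZ2}. There are also non-variational eigenvalues \cite{Amghibech,Zhang}. Colbrook \cite{Colbrook} recently proved that the full spectrum is finite, and that on weighted graphs it can be exponentially large for every $p\neq2$. These results lead to the nonlinear form of Kac's question \cite{Kac}: \emph{do the $p$-Laplacian spectra determine the graph?}

The linear question has a long history. Schwenk \cite{Schwenk} showed that almost every tree has a cospectral mate, and McKay \cite{McKay} proved the same for the Laplacian and the signless Laplacian. Further pairs come from Godsil--McKay switching \cite{GM} and Sunada's method \cite{Sunada}, and Oren and Band \cite{OB} found isospectral weighted graphs with equal nodal counts. On the other hand, Haemers conjectured that almost all graphs are determined by their spectrum, see \cite{vDH,KK}. To our knowledge this is open for the adjacency, Laplacian and signless Laplacian matrices. Xiang \cite{Xiang} has proved the version in which the adjacency spectrum of the complement is also given. Spectra of power hypergraphs have been used to separate some families of cospectral trees \cite{CSB}.

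The linear constructions rest on superposition, which is not available for $p\ne2$. We are not aware of an earlier answer to the nonlinear question in either direction. In this paper we prove the following.
\begin{itemize}
\item \emph{All $p$-Laplacians together do not determine a graph.} There are non-isomorphic connected simple graphs with the same full spectrum and the same variational eigenvalues for every $p\ge1$ (Theorem \ref{thm:iso}). Such families can be exponentially large, and almost every connected planar graph has such a mate (Corollary \ref{cor:many}).
\item \emph{One eigenvalue determines every tree.} For all but countably many $p$, non-isomorphic trees have different largest $p$-Laplacian eigenvalues (Theorem \ref{thm:tree}).
\item \emph{One eigenvalue determines almost every graph.} For the same $p$, almost every graph is determined, among graphs of the same order, by the largest eigenvalue of its signless $p$-Laplacian (Theorem \ref{thm:random}).
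\end{itemize}
The eigenvalue in the last two statements is the Perron--Frobenius eigenvalue of antibalanced graphs studied in \cite{BS} and \cite[Section 5]{GLZ}.

The proofs rest on three ideas. First, we transplant eigenfunctions by a permutation of the vertices that depends on $(p,\lambda)$. We build three gadgets such that, for each $(p,\lambda)$, one of them can be rewired without disturbing any eigenfunction. We then combine them by a parity construction in the spirit of Cai, F\"urer and Immerman \cite{CFI}. Second, we show that if two Perron--Frobenius eigenvalues coincide at one generic $p$, then they coincide for a whole torus of edge weights. This uses a theorem of Bays, Kirby and Wilkie \cite{BKW}, which derives from work of Ax \cite{Ax}, and a dimension count modelled on Zilber's theory of raising to powers \cite{Zilber}. Third, we continue the eigenvalue problem analytically through $p=\infty$ to exponents $p<1$. There the eigenvalue can be computed at $p=0$, and the degenerations of the eigenfunction single out individual vertices.

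Section \ref{sec:pre} fixes the notation. The isospectral graphs are constructed in Section \ref{sec:iso}. Section \ref{sec:def} contains the deformation argument, which is applied to trees in Section \ref{sec:tree} and to random graphs in Section \ref{sec:random}.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple. We write $d_x$ for the degree and $N(x)$ for the neighbourhood of a vertex $x$. A signed graph $\Gamma=(G,\sigma)$ is a graph $G=(V,E)$ with a signature $\sigma:E\to\{\pm1\}$. The vertex weight is either $\mu\equiv1$ (\emph{unnormalized}) or $\mu_x=d_x$ (\emph{normalized}). The edge weight is $w\equiv1$, except in one interpolation argument.

For $p>1$ put $q=p-1$ and $\Phi(t)=|t|^{q}\,\mathrm{sgn}(t)$. A nonzero $f:V\to\R$ is an eigenfunction of the $p$-Laplacian $\Delta_p^\sigma$ with eigenvalue $\lambda$ if
\begin{equation}\label{eq:eigen}
\sum_{y\sim x}w_{xy}\Phi(f_x-\sigma_{xy}f_y)=\lambda\mu_x\Phi(f_x),\qquad x\in V.
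\end{equation}
For $p=1$ one asks instead for numbers $z_{xy}=-\sigma_{xy}z_{yx}\in\mathrm{Sgn}(f_x-\sigma_{xy}f_y)$ with
\begin{equation}\label{eq:eigen1}
\sum_{y\sim x}z_{xy}\in\lambda\mu_x\,\mathrm{Sgn}(f_x),\qquad x\in V,
\end{equation}
where $\mathrm{Sgn}(0)=[-1,1]$ and $\mathrm{Sgn}(t)=\{\mathrm{sgn}(t)\}$ for $t\ne0$. All eigenvalues are nonnegative. The ordinary $p$-Laplacian has $\sigma\equiv1$ and the \emph{signless} one has $\sigma\equiv-1$. Switching, that is, replacing $\sigma_{xy}$ by $\tau_x\sigma_{xy}\tau_y$ with $\tau:V\to\{\pm1\}$, only multiplies the eigenfunctions by $\tau$.

The variational eigenvalues are
\[
\lambda_k=\inf_{S}\max_{f\in S}\frac{\sum_{\{x,y\}\in E}w_{xy}|f_x-\sigma_{xy}f_y|^p}{\sum_x\mu_x|f_x|^p},\qquad k=1,\dots,|V|,
\]
where $S$ runs over the compact symmetric subsets of the Euclidean unit sphere with Krasnoselskii genus at least $k$. They are eigenvalues. They depend continuously on $p\ge1$ and $w\ge0$, because the quotient does so uniformly on the sphere. The multiplicity of an eigenvalue is the genus of its set of unit eigenfunctions.

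Following \cite{GLZ}, the strong nodal count $\mathfrak S(f)$ is the number of components of the graph on $\{f\ne0\}$ formed by the edges with $f_x\sigma_{xy}f_y>0$. The dual count $\overline{\mathfrak S}(f)$ uses the edges with $f_x\sigma_{xy}f_y<0$.

\begin{defn}
For $p>1$, let $\Lambda_p(G)$ be the largest eigenvalue of the unnormalized signless $p$-Laplacian of $G$.
\end{defn}

If $G$ is connected, then $\Lambda_p(G)$ has a positive eigenfunction \cite[Section 5]{GLZ}. If $G$ is bipartite, then by switching $\Lambda_p(G)$ is also the largest eigenvalue of the ordinary $p$-Laplacian.

A real number is \emph{exponentially algebraic} if it is a coordinate of a nonsingular real zero of a square system of polynomials in $x_1,\dots,x_m,e^{x_1},\dots,e^{x_m}$ with integer coefficients. There are only countably many such numbers.

\begin{defn}
We call $p>1$ \emph{generic} if $q=p-1$ is not exponentially algebraic.
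\end{defn}

\begin{pro}[{\cite[Theorem 1.1]{BKW}}]\label{pro:BKW}
Let $p$ be generic and let $y_1,\dots,y_m>0$ be multiplicatively independent. Then $\Q(q,y_1,\dots,y_m,y_1^q,\dots,y_m^q)$ has transcendence degree at least $m$ over $\Q(q)$.
\end{pro}

\section{Graphs that are isospectral for all $p$}\label{sec:iso}

In this section we prove a limb replacement theorem of the kind used by Schwenk \cite{Schwenk}, but valid for all $p$.

\begin{theorem}\label{thm:iso}
There are connected planar bipartite rooted graphs $L_0,L_1$ with the following property. Let $\Gamma$ be a connected signed graph, possibly a single vertex, with a marked vertex. Let $\Gamma_j$ be obtained by identifying the marked vertex with the root of $L_j$, whose edges are taken positive. Then the underlying graphs of $\Gamma_0$ and $\Gamma_1$ are not isomorphic. For every $p\ge1$ and both choices of $\mu$:
\begin{itemize}
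\item[(i)] $\Gamma_0$ and $\Gamma_1$ have the same eigenvalues;
\item[(ii)] $\lambda_k(\Gamma_0)=\lambda_k(\Gamma_1)$ for all $k$;
\item[(iii)] if $(p,\lambda)\ne(1,1)$, then some bijection between the vertex sets carries the $\lambda$-eigenfunctions of $\Gamma_0$ onto those of $\Gamma_1$ and preserves $\mathfrak S$ and $\overline{\mathfrak S}$. In particular, the multiplicities of $\lambda$ agree.
\end{itemize}
\end{theorem}

Since $L_j$ is bipartite, its edges can be made negative by a switching that is trivial on $\Gamma$. So the theorem also covers signless $p$-Laplacians.

\begin{defn}[gadgets]
Let $X,Y$ be disjoint sets of four vertices. Let $w^0$ and $w^1$ be the indicator functions of two disjoint $4$-cycles and of one $8$-cycle, respectively, in the complete bipartite graph on $X\cup Y$. A \emph{core in state} $t\in[0,1]$ consists of a root $r$ joined to every vertex of $X$ by an edge of weight one, together with the weights $w=(1-t)w^0+tw^1$ between $X$ and $Y$. Put $M=500$.
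\begin{itemize}
\item A gadget of \emph{type} $0$ is a core.
\item A gadget of \emph{type} $1$ is a core with $M$ leaves attached to each $v\in X\cup Y$.
\item A gadget of \emph{type} $2$ is a core with $M$ cherries attached to each $v\in X\cup Y$. A cherry at $v$ is a new vertex $v'\sim v$ carrying two leaves.
\end{itemize}
\end{defn}

The root of $L_j$ is adjacent to four vertices $r_a$, indexed by the words $a=(a_0,a_1,a_2)\in\{0,1\}^3$ with $a_0+a_1+a_2\equiv j\pmod 2$. For each $i\in\{0,1,2\}$, the vertex $r_a$ is the root of one gadget of type $i$ in state $a_i$. The graphs $L_j$ are bipartite and planar, since a core is a subdivided wheel or two copies of $K_{2,3}$ sharing a vertex. We have not tried to make them small.

In every state, each vertex of $X\cup Y$ has total weight $2$ towards the other class. In particular $\mu$ does not depend on the state. We call $f$ \emph{flat} on a gadget if it is constant on $X$, constant on $Y$, and $\mathrm{sgn}(f_uf_v)$ is the same for all edges $uv$ of the core.

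The first lemma uses the same kind of test functions as the nodal domain theorems and their duals in \cite{GLZ}.

\begin{lemma}\label{lem:core}
Let $p>1$, and let $\kappa:X\cup Y\to\R$ be constant on $X$ and on $Y$. Suppose that
\[
Q(g)=\sum_{x\in X}|g_x|^p+\sum_{x\in X,\,y\in Y}w_{xy}|g_x-g_y|^p+\sum_{v\in X\cup Y}\kappa_v|g_v|^p
\]
is positive for all $g\neq0$, or negative for all $g\ne0$. If a function $f$ on the core satisfies
\begin{equation}\label{eq:core}
\sum_{u}w_{vu}\Phi(f_v-f_u)+\kappa_v\Phi(f_v)=0,\qquad v\in X\cup Y,
\end{equation}
then $f$ is flat. The hypothesis on $Q$ holds if $\kappa\ge-2^{-p}$ everywhere, or if $\kappa\le-2^{p+1}$ everywhere.
\end{lemma}

\begin{proof}
Let $\epsilon=\pm1$ be the sign of $Q$, and multiply all functions by $\epsilon$ on $X$. Then every core edge has signature $\epsilon$, both in \eqref{eq:core} and in $Q$. We may assume $f_r\ge0$. Put $g=\min(f,0)$. On each edge $uv$,
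\[
\epsilon\,\Phi(f_u-\epsilon f_v)(g_u-\epsilon g_v)\ge\epsilon\,|g_u-\epsilon g_v|^p .
\]
Indeed, equality holds unless exactly one of $f_u,f_v$ is negative, and that case follows from the monotonicity of $\Phi$. Multiplying \eqref{eq:core} by $g_v$ and summing gives $\epsilon Q(g)\le0$. Hence $f\ge0$. If $f_r=0$, the same applies to $-f$, and $f\equiv0$. Suppose $f_r>0$. By \eqref{eq:core}, a zero of $f$ forces zeros at all its neighbours, so $f>0$ on the core.

Now \eqref{eq:core} reads $\sum_uw_{vu}\Phi(1-\epsilon f_u/f_v)=-\kappa_v$, and each term is strictly monotone in $f_u/f_v$. Let $m_X=\max_Xf/\min_Xf$, and define $m_Y$ likewise. If $m_Y>m_X$, then every ratio $f_u/f_v$ at a maximum $v$ of $f|_Y$ is smaller than every ratio at a minimum of $f|_Y$. This contradicts the constancy of $\kappa$ on $Y$. So $m_Y\le m_X$. If $m_X>1$, the same comparison on $X$ gives a weak inequality for the neighbours in $Y$ and a strict one for $r$, again a contradiction. Thus $m_X=m_Y=1$, and $f$ is flat.

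For the last assertion, let $Q_0$ be $Q$ with $\kappa=0$, and let $\|g\|^p=\sum_v|g_v|^p$. From $|a+b|^p\le2^q(|a|^p+|b|^p)$ we get $\sum_Y|g_y|^p\le2^qQ_0(g)$ and $Q_0(g)\le(1+2^p)\|g\|^p$. Also $\sum_X|g_x|^p\le Q_0(g)$. So $2^{-p}\|g\|^p<Q_0(g)<2^{p+1}\|g\|^p$ for $g\ne0$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $p>1$ and $\lambda\ge0$, and fix either choice of $\mu$. There is a type $i$ such that every solution of \eqref{eq:eigen} is flat on every gadget of type $i$, whatever its state.
\end{lemma}

\begin{proof}
Put $\nu=\lambda^{1/q}$. We first eliminate the pendant vertices and bring \eqref{eq:eigen} into the form \eqref{eq:core}. For type $0$ we have $\kappa_v=-\lambda\mu_v$ with $1\le\mu_v\le3$.

A leaf $y$ at a vertex $v$ satisfies $f_v=(1-\nu)f_y$. So for $\lambda=1$ every solution vanishes on $X\cup Y$ in a gadget of type $1$, and is flat there. Assume from now on that $\lambda\ne1$. For type $1$ we obtain
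\[
\kappa_v=\frac{M\lambda}{\Phi(\nu-1)}-\lambda\mu_v,\qquad \mu_v\le M+3 .
\]
In a cherry at $v$ both leaves have the same value $c$, and $f_{v'}=(1-\nu)c$. Define $B$ and $\varphi$ by
\[
\Phi(B)=\lambda\big(2+\mu_{v'}\Phi(1-\nu)\big),\qquad \varphi=1-\nu-B,
\]
where $\mu_{v'}\in\{1,3\}$. The equation at $v'$ gives $f_{v'}-f_v=Bc$, so $f_v=\varphi c$. If $\varphi=0$, every solution vanishes on $X\cup Y$ in a gadget of type $2$, and is flat there. If $\varphi\ne0$, then for type $2$
\[
\kappa_v=M\,\Phi(-B/\varphi)-\lambda\mu_v,\qquad \mu_v\le M+3 .
\]
It remains to find, in each of the following cases, a type to which Lemma \ref{lem:core} applies.

\textbf{Case 1.} $\lambda\le2^{-p}/3$ or $\lambda\ge2^{p+1}$. Take type $0$.

\textbf{Case 2.} $2^{-p}/3<\lambda<1$, and $q\le1$ or $\nu\ge2/3$. For type $1$ we have $\kappa\le-M(\nu/(1-\nu))^q$. If $q\le1$, this is at most $-M\lambda\le-M/12<-8\le-2^{p+1}$. If $\nu\ge2/3$, it is at most $-M2^q\le-2^{p+1}$.

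\textbf{Case 3.} $2^{-p}/3<\lambda<1$, $q>1$ and $\nu<2/3$. Take type $2$. Here $\lambda<2/3$ and $B\ge\nu$. If $\varphi<0$, then $-B/\varphi>1$ and $\kappa\ge M-\frac23(M+3)>0$. If $\varphi>0$, then $\varphi\le1-2\nu<1-6^{-1/q}<2/q$. Since $(q/8)^q\ge e^{-8/e}>1/20$, we get
\[
\kappa\le-M\lambda\Big(\frac q2\Big)^q\le-\frac M6\Big(\frac q8\Big)^q2^q\le-2^{p+1}.
\]

\textbf{Case 4.} $1<\lambda<2^{p+1}$ and $\mu\equiv1$. From $\nu-1\le\nu^2/4$ we get $(\nu-1)^q\le(\lambda/2^q)^2<16$. So $\kappa>0$ for type $1$.

\textbf{Case 5.} $\lambda>1$ and $\mu_x=d_x$. Put $b=(\nu-1)^q$.

If $2/b+1/\lambda<3$, take type $0$, where $\mu=3$ on $X$ and $\mu=2$ on $Y$. By convexity, $|g_x-g_y|^p\le(\lambda/b)|g_x|^p+\lambda|g_y|^p$. Hence
\[
Q(g)\le(1+2\lambda/b-3\lambda)\sum_{x\in X}|g_x|^p .
\]
If $g|_X=0$, then $Q(g)=2(1-\lambda)\sum_Y|g_y|^p$. So $Q(g)<0$ for all $g\ne0$.

If $b\le M/(M+3)$, then $\kappa\ge0$ for type $1$.

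Finally, suppose that $2/b+1/\lambda\ge3$ and $b>M/(M+3)$. Then $1/\lambda\ge1-6/M$, so $\lambda<3/2$. This forces $q<1$, since otherwise $\nu\le\lambda$ and $b<1/2$. Take type $2$. We have $\Phi(B)=-\lambda(3b-2)\in[-b,0)$, so $1-\nu\le B<0$ and $\varphi\le0$. If $\varphi<0$, then $\kappa\le-\lambda\mu_v\le-M\le-2^{p+1}$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $p=1$ and $\lambda\ne1$, and fix either choice of $\mu$. There is a type $i$ such that every solution of \eqref{eq:eigen1} is flat on every gadget of type $i$ in state $0$ or $1$, and remains a solution when the states of these gadgets are changed.
\end{lemma}

\begin{proof}
If $\lambda<1/20$, take type $0$ and sum \eqref{eq:eigen1} over $D=\{v\in X\cup Y:f_v>f_r\}$. Edges inside $D$ cancel, and each edge leaving $D$ contributes $1$. Since $\lambda\sum_D\mu_v\le20\lambda<1$, the set $D$ is empty. The same holds for $-f$, so $f$ is constant on the core.

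If $1/20\le\lambda<1$, take type $1$. A leaf $y$ at $v$ has $|z_{yv}|<1$, so $f_y=f_v$. If $f_v>0$, then $z_{vy}=-\lambda$ for all $M$ leaves, and the equation at $v$ gives $M\lambda\le3$, which is false. By symmetry, $f=0$ on $X\cup Y$ and on the leaves.

If $\lambda>1$ and $\mu_x=d_x$, the only solution is $f=0$. So let $\mu\equiv1$. If $\lambda>3$, then $f=0$ on $X\cup Y$ for type $0$, because the degrees are at most $3$. If $1<\lambda\le3$, take type $1$. Then $f=0$ on the leaves. If $f_v\ne0$ for some $v\in X\cup Y$, then $M-3\le\lambda$, which is false.

In all cases $f$ is flat, and it is constant on the gadget minus its root. Replace $z$ by its average on each class of edges: $r$ to $X$, $X$ to $Y$, $X$ to the leaves, and $Y$ to the leaves. The sum at $r$ is unchanged, and \eqref{eq:eigen1} persists because the sets $\mathrm{Sgn}(\cdot)$ are convex. The averaged $z$ works in both states.
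\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
We first count the vertices that must be deleted to destroy all cycles. If its root is kept, a gadget needs two deletions in either state. If its root is deleted, it needs two in state $0$ and one in state $1$. So the branch at $r_a$ needs $\min\{6,\,7-a_0-a_1-a_2\}$ deletions. The total is $21$ for $L_0$ and $22$ for $L_1$. The root of $L_j$ lies on no cycle of $L_j$, so the totals for $\Gamma_0$ and $\Gamma_1$ also differ by one. Hence the two graphs are not isomorphic.

Fix $p>1$ and $\lambda$, and let $i$ be given by Lemma \ref{lem:cover}. For $t\in[0,1]$, let $\Gamma^t$ be $\Gamma_0$ with the state $a_i$ of each gadget of type $i$ replaced by $(1-t)a_i+t(1-a_i)$. Then $\Gamma^0=\Gamma_0$. Moreover $\Gamma^1\cong\Gamma_1$, because changing the $i$-th letter turns the even words into the odd words.

For a function that is flat on a gadget, neither side of \eqref{eq:eigen} depends on the state of that gadget. So \eqref{eq:eigen} has the same solutions on all $\Gamma^t$. The counts $\mathfrak S$ and $\overline{\mathfrak S}$ do not depend on the state either, since each count uses all edges of the connected core or none of them. This proves (i) and (iii) for $p>1$.

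For $p=1$ and $\lambda\neq1$ we use Lemma \ref{lem:one} in the same way. The value $\lambda=1$ is an eigenvalue of both $1$-Laplacians, with the indicator of a leaf as eigenfunction.

For (ii), let $p>1$ and let $\lambda$ not be an eigenvalue of $\Gamma_0$. Then $\lambda$ is not an eigenvalue of any $\Gamma^t$. By continuity, $\#\{k:\lambda_k(\Gamma^t)<\lambda\}$ is independent of $t$. So this number is the same for $\Gamma_0$ and $\Gamma_1$. The spectrum has empty interior. This follows from Sard's theorem, applied on each cone where the signs of all $f_x$ and $f_x-\sigma_{xy}f_y$ are fixed; in fact the spectrum is finite \cite{Colbrook}. This gives (ii) for $p>1$. The case $p=1$ follows by continuity in $p$.
\end{proof}

\begin{cor}\label{cor:many}
For every $m$ there are $2^{m-1}$ pairwise non-isomorphic connected planar bipartite graphs, of bounded degree and order $O(m)$, any two of which satisfy (i)--(iii) of Theorem \ref{thm:iso}. The proportion of labelled connected planar graphs of order $n$ that have such a mate tends to one.
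\end{cor}

\begin{proof}
Attach $L_0$ or $L_1$ at each vertex of a path with $m$ vertices. The $r_a$ are the only vertices of degree $13$, and the path consists of their neighbours that lie on no cycle. So an isomorphism fixes or reverses the path. For the second statement, a uniformly random labelled connected planar graph contains, with probability tending to one, a copy of any fixed rooted connected planar graph, attached by a single edge at its root \cite[Theorem 4.1]{MSW}. Apply this to $L_0$.
\end{proof}

\section{Deformations of the Perron--Frobenius eigenvalue}\label{sec:def}

From now on $\mu\equiv1$. In this section $G$ and $H$ are connected graphs with at least one edge each. Let $\vec E$ be the set of arcs, that is, of ordered pairs $xy$ with $x\sim y$. For $u\in\R^V$ write $(\nabla u)_{xy}=u_y-u_x$. The function
\[
\psi_s(t)=\frac1s\log\frac{1+e^{st}}2,\qquad \psi_0(t)=\frac t2,
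\]
is real analytic in $(s,t)\in\R^2$. It satisfies $\psi_s(0)=0$ and $\psi_s'>0$. For $s\in\R$ and $h\in\R^{\vec E}$ we consider the equation
\begin{equation}\label{eq:main}
\sum_{y\sim x}\exp\big(h_{xy}+\psi_s(u_y-u_x)\big)=\rho,\qquad x\in V,
\end{equation}
in the unknowns $\rho>0$ and $u$, the latter modulo constants. For $s\ne0$, the substitution $q=1/s$, $f=e^{su}$, $\lambda=2^q\rho$ turns it into
\begin{equation}\label{eq:mainf}
\sum_{y\sim x}e^{h_{xy}}\Big(1+\frac{f_y}{f_x}\Big)^q=\lambda,\qquad x\in V.
\end{equation}
For $h=0$ and $s>0$ this is the equation for $\Lambda_p(G)$. For $s=0$, \eqref{eq:main} says that $e^{u/2}$ is the Perron vector of the weighted adjacency matrix $(e^{h_{xy}})_{x\sim y}$. This agrees with the limit $p\to\infty$ found in \cite{GLZ2}. Negative $s$ corresponds to $p<1$.

\begin{lemma}\label{lem:solve}
Equation \eqref{eq:main} has at most one solution, and any solution satisfies
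\[
\min_x\sum_{y\sim x}e^{h_{xy}}\le\rho\le\max_x\sum_{y\sim x}e^{h_{xy}}.
\]
The set $\Omega_G$ of pairs $(s,h)$ admitting a solution is open and contains $[0,\infty)\times\R^{\vec E}$. The solution is real analytic on $\Omega_G$.
\end{lemma}

\begin{proof}
The bounds follow by evaluating \eqref{eq:main} at a minimum and at a maximum of $u$. Given two solutions, evaluating at a maximum and at a minimum of $u-u'$ gives $\rho=\rho'$. Then every neighbour of a maximum point is a maximum point, so $u-u'$ is constant. The linearized equation has the form $\sum_yc_{xy}(\dot u_y-\dot u_x)=\dot\rho$ with $c_{xy}>0$. By the same argument it has only the trivial solution. The implicit function theorem gives openness and analyticity.

For $s\ge0$ we have $\psi_s(t)\ge t/2$, so $u_y-u_x\le2(\log\rho-h_{xy})$ on every arc. Hence $\Omega_G\cap\{s\ge0\}$ is also closed. It contains $(0,0)$, so it is all of $[0,\infty)\times\R^{\vec E}$.
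\end{proof}

We write $\rho_G(s,h)$ and $\lambda_G(s,h)$ for the solution, and set
\[
\ell_G(s,h)_{xy}=\log\big(1+e^{s(u_y-u_x)}\big)=\log(1+f_y/f_x).
\]
We call $h$ \emph{reversible} if $h_{xy}-h_{yx}=m_y-m_x$ for some $m\in\R^V$. The vector $\ell_G$ is reversible, with $m=\log f$. For reversible $h$ the numbers $e^{h_{xy}+m_x}$ are symmetric in $x,y$, and we define
\[
\cD_G(h)=\frac{\sum_{\{x,y\}\in E}e^{h_{xy}+m_x}}{\sum_{x\in V}e^{m_x}} .
\]
For $h\in\R^{\vec E(G)}\oplus\R^{\vec E(H)}$, each of these quantities is evaluated on the appropriate component of $h$. We put $\ell=(\ell_G,\ell_H)$.

\begin{defn}
A linear space $\ft\subset\R^{\vec E(G)}\oplus\R^{\vec E(H)}$ of reversible vectors \emph{links} $G$ and $H$ if $\rho_G(s,h)=\rho_H(s,h)$ and $\ell(s,h)\in\ft$ for all $s>0$ and $h\in\ft$. We write $\ft_G$ for the projection of $\ft$ to $\R^{\vec E(G)}$.
\end{defn}

The following proposition is the only place where genericity is used.

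\begin{pro}\label{pro:link}
If $\Lambda_{p_0}(G)=\Lambda_{p_0}(H)$ for one generic $p_0$, then $G$ and $H$ are linked by a subspace defined over $\Q$.
\end{pro}

\begin{proof}
Let $q_0=p_0-1$, and let $a^0_{xy}=1+f_y/f_x$ on the arcs of both graphs, where $f$ consists of the two positive eigenfunctions. Let $\ft$ be the smallest subspace defined over $\Q$ that contains $\log a^0$. It consists of reversible vectors. Its dimension $N$ is the multiplicative rank of the coordinates of $a^0$. Put
\begin{align*}
\mathcal A&=\Big\{a\in e^{\ft}:\ a_{xy}^{-1}+a_{yx}^{-1}=1\text{ for all arcs}\Big\},\\
\mathcal B&=\Big\{b\in e^{\ft}:\ \sum_{y\sim x}b_{xy}\text{ is the same for all }x\in V(G)\sqcup V(H)\Big\}.
\end{align*}
Both sets are semialgebraic and defined over $\Q$. We have $a^0\in\mathcal A$, and the hypothesis says that $(a^0)^{q_0}\in\mathcal B$. The dimension of such a set is at least the transcendence degree over $\Q$ of any of its points. So Proposition \ref{pro:BKW} gives
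\begin{equation}\label{eq:dim}
\dim\mathcal A+\dim\mathcal B\ge N .
\end{equation}

Fix any $s>0$ and put $q=1/s$. Let $(a,b)\in\mathcal A\times\mathcal B$. By reversibility, $a_{xy}/a_{yx}=f_y/f_x$ for some positive $f$, and then $a_{xy}=1+f_y/f_x$. Set
\[
h=\log b-q\log a\in\ft .
\]
Then $f$ solves \eqref{eq:mainf} on both graphs with the same $\lambda$. Therefore
\begin{equation}\label{eq:link}
\rho_G(s,h)=\rho_H(s,h)\quad\text{and}\quad\ell(s,h)=\log a\in\ft .
\end{equation}
By the uniqueness in Lemma \ref{lem:solve}, $h$ determines $a$, and hence $b$. So $(a,b)\mapsto h$ is a continuous injection of $\mathcal A\times\mathcal B$ into $\ft$. By \eqref{eq:dim} and invariance of domain, its image contains a nonempty open subset of $\ft$. By analyticity in $h$, the equality $\rho_G=\rho_H$ and the inclusion $\ell\in\ft$ extend from this open set to all of $\ft$.
\end{proof}

\begin{lemma}\label{lem:link}
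Let $\ft$ link $G$ and $H$, and let $h\in\ft$.
\begin{itemize}
\item[(a)] The maxima of $h$ over $\vec E(G)$ and over $\vec E(H)$ are equal.
\item[(b)] If $g$ consists of the Perron vectors of $(e^{h_{xy}})_{x\sim y}$ on $G$ and on $H$, then $\nabla\log g\in\ft$.
\item[(c)] Suppose that $(s,h)$ is joined to $[0,\infty)\times\ft$ by a path in $\R\times\ft$ along which \eqref{eq:main} is solvable on $G$. Then $\ell_G(s,h)\in\ft_G$. If it is also solvable on $H$ along the path, then $\rho_G(s,h)=\rho_H(s,h)$ and $\ell(s,h)\in\ft$.
\item[(d)] $\cD_G(h)=\cD_H(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\psi_1\ge-\log2$, we have $\frac12e^{\max h}\le\rho_G(1,h)\le|V|\,e^{\max h}$, with the maximum taken over $\vec E(G)$. Replacing $h$ by $th$ and letting $t\to\infty$ gives (a). Part (b) holds because $\partial_s\ell(0,h)=\frac12\nabla u=\nabla\log g$. Part (c) is the identity theorem for real analytic functions.

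For (d), put $\theta_{xy}=f_x/(f_x+f_y)$, so that $\theta_{xy}+\theta_{yx}=1$. At $s=-1$, equation \eqref{eq:mainf} becomes
\begin{equation}\label{eq:BT}
\sum_{y\sim x}e^{h_{xy}+m_x}\,\theta_{xy}=\lambda e^{m_x}.
\end{equation}
Summing over $x$ gives $\lambda_G(-1,h)=\cD_G(h)$ whenever a solution exists. Let $g$ consist of the Perron vectors of the two adjacency matrices, and let $h^*=\nabla\log g\in\ft$. The row sums of $(e^{h^*_{xy}})$ are constant on each graph. So $u=0$ solves \eqref{eq:main} at $(s,h^*)$ for every $s\in\R$. By (c), $\cD_G=\cD_H$ near $h^*$ in $\ft$. Both sides are analytic, so they agree on $\ft$.
\end{proof}

Equation \eqref{eq:BT} is a weighted form of Zermelo's equation for ranking tournaments \cite{Zermelo}. The way its solutions degenerate will be used in Section \ref{sec:random}.

\section{Spectral determination of trees}\label{sec:tree}

\begin{theorem}\label{thm:tree}
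Let $p$ be generic, let $T$ be a tree and let $H$ be any connected graph. If $\Lambda_p(H)=\Lambda_p(T)$, then $H\cong T$. In particular, non-isomorphic trees have different largest eigenvalues of the ordinary unnormalized $p$-Laplacian.
\end{theorem}

For $p=2$, almost every tree shares its whole spectrum with another tree \cite{McKay}. Before proving the theorem, we show that a linking space allows us to vary the weight of the leaves. For a pair of trees, let $c_{xy}=1$ if $y$ is a leaf, and $c_{xy}=0$ otherwise.

\begin{lemma}\label{lem:leaf}
If $\ft$ links two trees, each with at least three vertices, then $c\in\ft$.
\end{lemma}

\begin{proof}
For $h=0$ and $s=-1/r<0$, equation \eqref{eq:mainf} reads
\begin{equation}\label{eq:theta}
\sum_{y\sim x}\theta_{xy}^{\,r}=\lambda,\qquad \theta_{xy}+\theta_{yx}=1,
\end{equation}
and $\ell=-\log\theta$. The equation at a leaf shows that $\lambda<1$.

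We claim that on a tree there is a solution for all $s<0$. Otherwise, let $s$ decrease to the first value without a solution. A subsequence converges to a solution of \eqref{eq:theta} with $\theta_{xy}\in[0,1]$, $\lambda\le1$, and $\theta_{xy}=1$ for some arc. Then $\lambda=1$. Choose a root. By induction from the leaves, $\theta=1$ on all arcs pointing towards the root and $\theta=0$ on the opposite arcs. The equation at the root becomes $0=1$, which proves the claim.

By Lemma \ref{lem:link}(c), both trees have the same $\lambda$, and $\ell\in\ft$, for every $r>0$. Put $\delta=1-\lambda^{1/r}\in(0,1)$. By \eqref{eq:theta}, $\theta\ge\delta$ on all arcs, with equality on the arcs pointing to a leaf. Let $r\le1$, and let $x$ have distinct neighbours $y,y'$. Then
\[
\theta_{xy}\le\theta_{xy}^{\,r}\le1-\theta_{xy'}^{\,r}\le1-\delta^r,
\]
so $\theta_{yx}\ge\delta^r$. Thus $\ell/\log(1/\delta)$ equals $1$ on the arcs pointing to a leaf, and lies in $[0,r]$ on all other arcs. Letting $r\to0$ gives $c\in\ft$.
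\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
The one-vertex tree is trivial. By Proposition \ref{pro:link}, it suffices to prove the following by induction on $n\ge2$:

\emph{If $\ft$ links a tree $G$ of order $n$ and a connected graph $H$, then there is an isomorphism $\pi:G\to H$ with $h_{xy}=h_{\pi(x)\pi(y)}$ for all $h\in\ft$ and all arcs $xy$.}

A vector space is not a finite union of proper subspaces. So it is enough to find such a $\pi$ for each $h$ separately. Lemma \ref{lem:link}(d) at $h=0$ gives $|E(H)|/|V(H)|=(n-1)/n$. Hence $H$ is a tree of order $n$. For $n=2$, the assertion follows from Lemma \ref{lem:link}(a) applied to $h$ and $-h$.

Let $n\ge3$, so that $c\in\ft$. If $G$ has $l$ leaves, then $\cD_G(\tau c)=1-1/(n-l+le^\tau)$. So $H$ also has $l$ leaves. Let $G',H'$ be the trees obtained by deleting all leaves. They have the same order.

\textbf{Claim.} If $G'$ has an edge, then the projection $\ft'$ of $\ft$ to the arcs of $G'$ and $H'$ links $G'$ and $H'$.

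Fix $s>0$, and consider \eqref{eq:mainf} for $h+\tau c$ with $h\in\ft$. The equation at a leaf $y$ with neighbour $x$ is solvable exactly when $\lambda>e^{h_{yx}}$. This leaf then contributes
\begin{equation}\label{eq:leafterm}
e^{\tau}e^{h_{xy}}\Big(1-(e^{h_{yx}}/\lambda)^{s}\Big)^{-q}
\end{equation}
to the equation at $x$. We have $\lambda_{G'}(s,0)\ge2^q>1$, and likewise for $H'$. So for $h$ near $0$, the terms \eqref{eq:leafterm} are a regular perturbation, with parameter $e^\tau$, of the equations on $G'$ and $H'$. By the implicit function theorem and uniqueness, the solutions on $G$ and $H$ converge, at the vertices of $G'$ and $H'$, to the solutions for $G'$ and $H'$ as $\tau\to-\infty$. Hence the two linking conditions hold for $\ft'$ near $0$. By analyticity they hold on all of $\ft'$, which proves the claim.

By induction there is an isomorphism $\pi:G'\to H'$ preserving every element of $\ft'$. If $G'$ is a single vertex, this is trivial. Take $s=1$, $h\in\ft$ and $x\in V(G')$. Compare the equations \eqref{eq:mainf} for $h+\tau c$ at $x$ and at $x'=\pi(x)$. The term of an arc $xy$ of $G'$ is $\exp(h_{xy}+\ell_{xy})$. These terms match under $\pi$, because $h,\ell\in\ft$. So the terms \eqref{eq:leafterm} have equal sums, that is,
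\[
\sum_{\text{leaves }y\sim x}\frac{e^{h_{xy}}}{\lambda-e^{h_{yx}}}=\sum_{\text{leaves }y'\sim x'}\frac{e^{h_{x'y'}}}{\lambda-e^{h_{y'x'}}} .
\]
Here $\lambda$ depends continuously on $\tau$ and tends to infinity with it. So this is an identity of rational functions of $\lambda$. Apply it to $th$ for all $t\ne0$ and compare residues. It follows that the multiset of pairs $(h_{xy},h_{yx})$ over the leaves at $x$ equals the corresponding multiset at $x'$. Therefore $\pi$ extends to an isomorphism $G\to H$ preserving $h$.
\end{proof}

\section{Spectral determination of almost all graphs}\label{sec:random}

\begin{theorem}\label{thm:random}
With probability tending to one, a uniformly random graph $G$ on $n$ labelled vertices has the following property. For every generic $p$ and every graph $H$ with at most $n$ vertices, $\Lambda_p(H)=\Lambda_p(G)$ implies $H\cong G$.
\end{theorem}

The bound on the order of $H$ is needed, since every connected finite cover of $G$ has the same $\Lambda_p$. Theorem \ref{thm:iso} shows that the conclusion cannot hold for all connected graphs. As in the canonical labelling of Babai, Erd\H os and Selkow \cite{BES}, we first single out the vertices of highest degree, and then identify the others by their adjacencies to these.

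Let $A$ be the adjacency matrix of $G$, let $J$ be the all-ones matrix, and put
\[
W=A-\tfrac12J,\qquad \beta=W\one=(d_x-\tfrac n2)_{x},\qquad \omega=\sqrt{n\log n},\qquad k=\lceil\log^2n\rceil .
\]
List the vertices as $v_1,v_2,\dots$ in order of decreasing degree.

\begin{lemma}\label{lem:gnp}
With probability tending to one, the following hold with absolute implied constants.
\begin{itemize}
\item[(R1)] The operator norm of $W$ is $O(\sqrt n)$.
\item[(R2)] $\beta_x=O(\omega)$ and $|N(x)\cap N(y)|=n/4+O(\omega)$ for all $x\ne y$. At most $ne^{-\sqrt{\log n}}$ vertices have $|\beta_x|>\omega\log^{-1/4}n$.
\item[(R3)] $\beta_{v_k}\ge\omega/2$, and $\beta_{v_i}-\beta_{v_{i+1}}\ge\sqrt n\log^{-5}n$ for all $i\le k$.
\item[(R4)] For every vertex $x$ and every monotone function $F$,
\[
\sum_{y\ne x}W_{xy}F(\beta_y-A_{xy})=O\Big(\omega\max_{y\neq x}|F(\beta_y-A_{xy})|\Big).
\]
\item[(R5)] $\sum_{i\le k}W_{xv_i}W_{yv_i}=O(\log^{3/2}n)$ for all $x\ne y$.
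\end{itemize}
\end{lemma}

\begin{proof}
For (R1) see \cite{FK}. Property (R2) follows from the inequalities of Hoeffding and Markov. Property (R3) is contained in the standard estimates for the largest degrees and their gaps \cite[Chapter 3, in particular Theorem 3.15]{Bollobas}.

The numbers $\beta_y-A_{xy}$ depend only on $G-x$, which is independent of the edges at $x$. So Hoeffding's inequality and a union bound give (R4) for all indicator functions of half-lines. Summation by parts gives it for monotone $F$.

For (R5), sum instead over $k$ vertices of highest degree in $G-\{x,y\}$, with ties broken by label. They are independent of the edges at $x$ and $y$, so this sum is $O(\sqrt{k\log n})$ for all pairs, by Hoeffding's inequality. By (R3), these $k$ vertices include $\{v_1,\dots,v_k\}\setminus\{x,y\}$. So the two sums differ by $O(1)$.
\end{proof}

For the rest of this section, $n$ is large and $G$ satisfies (R1)--(R5). In particular $G$ is connected. Let $\rho_0=n/2+O(\sqrt n)$ be the largest eigenvalue of $A$, and let $g$ be its Perron vector. Since $(\rho_0-W)g$ is a constant vector, we may normalize $g=\sum_{j\ge0}\rho_0^{-j}W^j\one$. By (R4), $\|W\beta\|_\infty=O(\omega^2)$. By (R1), the terms with $j\ge3$ contribute $O(1/n)$. Hence, entrywise,
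\begin{equation}\label{eq:perron}
g=1+O(\omega/n),\qquad \rho_0\log g=\beta+O(\log n).
\end{equation}

Let $\ft$ link $G$ with some connected graph, and put $U=\{u\in\R^V:\nabla u\in\ft_G\}$. This space contains the constants, and it contains $\log g$ by Lemma \ref{lem:link}(b). For a vertex $v$, let $c^v_{xy}=1$ if $y=v$, and $c^v_{xy}=0$ otherwise. We call $v$ \emph{free} if $c^v\in\ft_G$. We shall show that all vertices are free. We write $\one_S$ for the indicator of a set $S$, and $\delta_v=\one_{\{v\}}$.

\begin{lemma}\label{lem:free1}
If $v$ is free, then $U$ contains $\one_{N(v)}$ and a vector $\tilde\delta_v$ with $\|\tilde\delta_v-\delta_v\|_\infty=O(\omega/n)$.
\end{lemma}

\begin{proof}
Multiply column $v$ of $A$ by $e^\tau$, and let $\rho$ and $g^\tau$ be the Perron eigenvalue and vector of the resulting matrix. Then $\log g^\tau\in U$ by Lemma \ref{lem:link}(b), and $\rho\ge e^{\tau/2}$. Let $A'$ be $A$ with column $v$ replaced by zero. Up to a positive factor,
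\[
g^\tau=(1-A'/\rho)^{-1}\one_{N(v)}=\one_{N(v)}+\rho^{-1}A\one_{N(v)}+O(\rho^{-2})
\]
as $\tau\to\infty$ with $n$ fixed. Therefore
\[
\log g^\tau=-(\log\rho)\,\one_{V\setminus N(v)}+\gamma+o(1),
\]
where $\gamma_x=\log|N(x)\cap N(v)|$ for $x\notin N(v)$, and $\gamma=0$ on $N(v)$. It follows that $\one_{V\setminus N(v)}\in U$, and then that $\gamma\in U$. By (R2) we may take
\[
\tilde\delta_v=\frac{\gamma-\log(n/4)\,\one_{V\setminus N(v)}}{\log2}.\qedhere
\]
\end{proof}

The next lemma produces free vertices. Its asymptotic notation refers to $n\to\infty$.

\begin{lemma}\label{lem:free2}
Let $\log^{-6}n\le\eta\le1$, $v\in V$ and $\xi\in U$. Suppose that
\begin{itemize}
\item[(i)] $\xi_v=1+o(1)$, and $-O(1)\le\xi_x\le\xi_v-\eta$ for all $x\ne v$;
\item[(ii)] $\xi=o(1)$ uniformly outside a set $Z$ with $|Z|=o(\eta n)$;
\item[(iii)] $\|We^{t\xi}\|_\infty=o(\eta n)$ uniformly for $t\in[0,1]$.
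\end{itemize}
Then $v$ is free.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ let $z=ge^{t\xi}$ and $h=\nabla\log z\in\ft_G$. The entries of $z$ lie between two positive constants. With $m=2\log z$, equation \eqref{eq:BT} becomes
\begin{equation}\label{eq:z}
\sum_{y\sim x}z_xz_y\theta_{xy}=\lambda z_x^2,\qquad\text{where}\quad\lambda=\cD_G(h)=\frac{z^TAz}{2z^Tz}.
\end{equation}
Put $R_x=(Az)_x/z_x$ and $\varsigma=\frac12\sum_ye^{t\xi_y}=(\frac12+o(1))n$. By (ii), (iii) and \eqref{eq:perron},
\begin{equation}\label{eq:R}
R_x=\varsigma e^{-t\xi_x}+o(\eta n),\qquad\lambda=\big(\tfrac14+o(1)\big)n .
\end{equation}
If \eqref{eq:z} has a solution, then $R_x>\lambda$ for all $x$. This fails for $t=1$ and $x=v$, because $1/(2e)<1/4$. At $t=0$, equation \eqref{eq:main} has the solution $u=0$ for every $s$. Let $t_*\in(0,1]$ be the least $t$ for which \eqref{eq:z} has no solution. By Lemma \ref{lem:link}(c), $\ell_G\in\ft_G$ for $t<t_*$.

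Normalize the solution by $\min f=1$. Choose a sequence $t\uparrow t_*$ along which $f_x\to\infty$ on a set $S$ and $f_x$ converges on $S^c=V\setminus S$. Then $S\ne V$. Also $S\ne\emptyset$, since otherwise the limit would be a solution at $t_*$. For $x\in S$ and $y\in S^c$ we have $\theta_{xy}\to1$ and $\theta_{yx}\to0$. We shall prove that $S=\{v\}$. From here on, $z$, $R$ and $\lambda$ are evaluated at $t_*$.

Sum \eqref{eq:z} over $S^c$ and pass to the limit. By (R1) and the Cauchy--Schwarz inequality,
\[
\lambda\sum_{x\in S^c}z_x^2=\frac12\sum_{x,y\in S^c}A_{xy}z_xz_y\le\Big(\frac{|S^c|}4+O(\sqrt n)\Big)\sum_{x\in S^c}z_x^2 .
\]
By \eqref{eq:R}, this gives $|S|=o(n)$. Summing over $S$ instead gives
\[
\sum_{x\in S}z_x^2(R_x-\lambda)=\frac12\sum_{x,y\in S}A_{xy}z_xz_y .
\]
All the differences $R_x-\lambda$ are nonnegative, so
\begin{equation}\label{eq:S}
\sum_{x\in S}(R_x-\lambda)=O(|S|^2).
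\end{equation}
For $x\notin Z$ we have $R_x-\lambda\ge n/5$. Thus $|S\setminus Z|=O(|S|^2/n)=o(|S|)$, and so $|S|\le2|Z|$. By \eqref{eq:S}, the average of $R_x-\lambda$ over $S$ is $o(\eta n)$.

If $t_*\le1/2$, then \eqref{eq:R} gives $R_x-\lambda\ge(\frac1{2\sqrt e}-\frac14-o(1))n$ for every $x$, a contradiction. So $t_*>1/2$. By (i) and \eqref{eq:R}, every $x\ne v$ then satisfies $R_x-\lambda\ge R_x-R_v\ge c_0\eta n$, with an absolute constant $c_0>0$. If $S\ne\{v\}$, this applies to at least half of $S$, again a contradiction.

So $S=\{v\}$. Along our sequence, $\ell_G-(\log f_v)\,c^v$ stays bounded while $f_v\to\infty$. Hence $c^v\in\ft_G$.
\end{proof}

\begin{pro}\label{pro:free}
Every vertex of $G$ is free.
\end{pro}

\begin{proof}
We first show by induction that $v_1,\dots,v_k$ are free. Let $i\le k$, suppose that $v_j$ is free for all $j<i$, and put
\[
\xi=\frac1{\beta_{v_i}}\Big(\rho_0\log g-\sum_{j<i}\beta_{v_j}\tilde\delta_{v_j}\Big)\in U .
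\]
By \eqref{eq:perron}, Lemma \ref{lem:free1}, (R2) and (R3), we have $\xi_x=O(n^{-1/3})$ on $\{v_1,\dots,v_{i-1}\}$, and $\xi_x=\beta_x/\beta_{v_i}+O(n^{-1/3})$ elsewhere. Take $v=v_i$ and $\eta=\log^{-6}n$ in Lemma \ref{lem:free2}. Conditions (i) and (ii) follow from (R2) and (R3). Applying (R4) to $F(b)=\exp(tb/\beta_{v_i})$ gives $\|We^{t\xi}\|_\infty=O(n^{2/3})$, which implies (iii). So $v_i$ is free.

By Lemma \ref{lem:free1}, the columns $W_{\cdot\,v_i}=\one_{N(v_i)}-\frac12\one$ lie in $U$ for $i\le k$. For an arbitrary vertex $v$, define $\xi\in U$ by
\[
\xi_x=\frac4k\sum_{i\le k}W_{vv_i}W_{xv_i}.
\]
Then $\xi_v=1$, and $\xi_x=o(1)$ for $x\ne v$ by (R5). Moreover, $We^{t\xi}=\beta+o(n)=o(n)$ entrywise. So Lemma \ref{lem:free2} applies with $\eta=1/2$ and $Z=\{v\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $G$ satisfy (R1)--(R5), and let $\Lambda_p(H)=\Lambda_p(G)$ with $p$ generic and $|V(H)|\le n$. The value $\Lambda_p(H)$ is attained on a component of $H$. If that component is isomorphic to $G$, it is all of $H$. So we may assume that $H$ is connected.

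By Proposition \ref{pro:link}, a subspace $\ft$ defined over $\Q$ links $G$ and $H$. By Proposition \ref{pro:free}, each $c^v$ has a rational preimage $\hat c^v\in\ft$. For $\alpha\in\R^V$, where $V=V(G)$, put $h=\sum_v\alpha_v\hat c^v$ and $z_v=e^{\alpha_v}$. On $G$ we have $h_{xy}=\alpha_y$. On $H$ we have $h_{xy}=\langle\chi_{xy},\alpha\rangle$ for certain vectors $\chi_{xy}\in\Q^V$. By reversibility, there are vectors $m_x\in\Q^V$, $x\in V(H)$, with
\begin{equation}\label{eq:chi}
\chi_{xy}-\chi_{yx}=m_y-m_x .
\end{equation}
Lemma \ref{lem:link}(a) gives $\max_{xy}\langle\chi_{xy},\alpha\rangle=\max_v\alpha_v$ for all $\alpha$. So every $\chi_{xy}$ lies in the simplex $\Sigma=\mathrm{conv}\{\delta_v:v\in V\}$.

Write $z^m=\prod_vz_v^{m(v)}$ and $P=\sum_{\{u,v\}\in E(G)}z_uz_v$. Lemma \ref{lem:link}(d) says that
\begin{equation}\label{eq:poly}
P\cdot\sum_{x\in V(H)}z^{m_x}=\Big(\sum_{v\in V}z_v\Big)\cdot\sum_{\{x,y\}\in E(H)}z^{m_x+\chi_{xy}} .
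\end{equation}
This is an identity of Laurent polynomials in the variables $z_v^{1/K}$, for a suitable integer $K$. In that ring $\sum_vz_v$ is a Fermat polynomial in $n\ge3$ variables, so it is irreducible. It does not divide $P$. Otherwise $P$ would vanish on the hyperplane $\sum_vz_v=0$, whereas $P(\delta_u-\delta_v)=-1$ for an edge $uv$. Hence $\sum_vz_v$ divides $\sum_xz^{m_x}$.

Passing to Newton polytopes, $\Sigma$ is a Minkowski summand of $\mathrm{conv}\{m_x\}$. The latter polytope has dimension at least $n-1$ and at most $n$ vertices. So it is an $(n-1)$-simplex, and $|V(H)|=n$. Every nontrivial Minkowski summand of a simplex is a homothetic copy of it \cite[Section 3.2]{Schneider}. After translating the $m_x$ and relabelling, we thus have $V(H)=V$ and $m_x=a\,\delta_x$ for some $a\ge1$.

For an arc $xy$ of $H$, equation \eqref{eq:chi} now reads $\chi_{xy}-\chi_{yx}=a(\delta_y-\delta_x)$. Since $\chi_{xy},\chi_{yx}\in\Sigma$, this forces $a=1$ and $\chi_{xy}=\delta_y$. Then \eqref{eq:poly} becomes
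\[
\sum_{\{u,v\}\in E(G)}z_uz_v=\sum_{\{x,y\}\in E(H)}z_xz_y ,
\]
that is, $E(G)=E(H)$.
\end{proof}

\begin{remark}
No explicit generic $p$ is known. However, $\rho_G(s,0)-\rho_H(s,0)$ is analytic on $[0,\infty)$, including at $s=0$. If it is not identically zero, its zeros cannot accumulate at $s=0$, that is, at $p=\infty$. So for graphs of order at most $n$, the conclusions of Theorems \ref{thm:tree} and \ref{thm:random} also hold for every $p\ge p_0(n)$. We do not know whether they hold for a fixed algebraic exponent such as $p=4$. Nor do we know whether almost every graph is determined by the spectrum of its ordinary $p$-Laplacian.
\end{remark}

\end{document}
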